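\documentclass[aps,pra,onecolumn,amsmath,amssymb,10pt]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\dT}[1]{\|#1\|_{\T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp localization threshold and eigenstate tails of the long-range Kitaev chain with an Aubry-Andr\'e-Harper modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exact diagonalization suggests that the Kitaev chain with pairing $\Delta/l^{\alpha}$ is localized by a strong Aubry-Andr\'e-Harper potential when $\alpha>1$, but not when $\alpha<1$. In this work, we prove that $\alpha=1$ is the exact threshold for the infinite chain at the golden-mean frequency. For $\alpha<1$ and almost every phase, there is no normalizable eigenstate at any potential strength. For every $\alpha>1$, the fraction of localized states tends to one as the potential grows. We also determine the tails of these states: the moment $\sum_n|n|^s|\psi_n|$ is finite exactly when $s<\alpha-1$. For almost every phase, no eigenstate decays exponentially at any $\alpha$. The main obstacle to localization is a particle-hole resonance that is present at all energies at once. We show that it is detuned at third order, by a term that we compute in closed form.
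\end{abstract}

\maketitle

\section{Introduction}

Quasi-periodic chains are among the simplest systems with a metal-insulator transition. In the Aubry-Andr\'e-Harper (AAH) model, self-duality locates the transition~\cite{aubry}, and localization at strong potential is a theorem~\cite{jito}. Two extensions of this model have been found to enrich its phase diagram. Nearest-neighbor superconducting pairing opens a multifractal region between the ergodic and the localized phases~\cite{wang}. Power-law hopping produces mobility edges, and perturbation theory and numerics indicate that localization is lost when the decay exponent drops below one~\cite{monthus,deng}.

Fraxanet, Bhattacharya, Grass, Lewenstein and Dauphin~\cite{frax} combined both ingredients in a Kitaev chain whose pairing decays as $l^{-\alpha}$. From the fractal dimensions and level spacings of finite rings, they concluded that a strong potential localizes the states for $\alpha>1$ and leaves them multifractal for $\alpha<1$. Exponentially decaying pairing has since been studied in Ref.~\cite{pan}. Finite rings cannot settle the position of the threshold, because the effects of the power-law tail build up very slowly with the system size near $\alpha=1$.

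The available rigorous results do not cover this chain. Han and Schlag~\cite{han} proved localization for block Jacobi matrices, which include nearest-neighbor pairing. For scalar operators with a cosine-type potential and power-law hopping, complete localization is known when the decay exponent is sufficiently large~\cite{shiwen,cai}. Cao, Shi and Wang~\cite{cao} recently reached every exponent above the Diophantine exponent of the frequency, but for scalar monotone potentials. In the opposite direction, Xu, Xia and Chen~\cite{xu} argued against localization in a scalar chain with exponent below one, using the fact that its dual has unbounded barriers~\cite{simon}.

Pairing creates a new difficulty on each side of the threshold. For $\alpha>1$, a particle at phase $x$ and a hole at phase $x+1/2$ have the same unperturbed energy for \emph{every} $x$. The resulting resonances cannot be avoided in the usual way, by discarding a small set of energies. For $\alpha<1$, the dual chain has two channels. Its Bloch waves may then carry no current, and barriers do not directly exclude such waves.

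In this work, we resolve both difficulties and prove that the threshold is $\alpha=1$ (Theorems~\ref{th:no} and~\ref{th:yes}). To our knowledge, these are the first proofs of either regime for this model. They hold for all nonzero hopping and pairing amplitudes, and at the frequency used in Ref.~\cite{frax}. They also give the exact decay exponent $\alpha-1$ of the localized states, which vanishes at the threshold and is invisible to the fractal dimension $D_2$.

\textbf{Plan of the paper.} Section~\ref{sec:model} defines the model. Section~\ref{sec:tools} sets up the tools for excluding and for constructing eigenstates. In Section~\ref{sec:results}, we apply them on the two sides of the threshold. Three longer arguments are given in the Appendices.

\section{The model}\label{sec:model}

We consider spinless fermions on the infinite chain,
\begin{equation}
\mathsf H=-\sum_{n}\Big(t\,c^\dagger_{n+1}c_n+\sum_{l\ge1}\frac{\Delta}{l^\alpha}c^\dagger_{n+l}c^\dagger_n+\text{h.c.}\Big)+V\sum_n w(x+n\beta)\,c_n^\dagger c_n ,
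\end{equation}
where $w(y)=2\cos2\pi y$ and $x\in\T=\mathbb R/\Z$ is the phase. We take $\alpha,V>0$ and real $t,\Delta\neq0$. This is the case of nearest-neighbor hopping analyzed in Section IV of Ref.~\cite{frax}. The Bogoliubov-de Gennes (BdG) operator acts on $\psi=(u,v)\in\ell^2(\Z;\C^2)$ as
\begin{equation}
H(x)=Vw(x+n\beta)\,\sigma_z+P,\qquad P=\begin{pmatrix}-tT&-\Delta K\\ \Delta K& tT\end{pmatrix}.
\end{equation}
Here $(Tu)_n=u_{n+1}+u_{n-1}$, and $K$ is the convolution with $k_l=\operatorname{sgn}(l)|l|^{-\alpha}$, $k_0=0$. With the Fourier transform $\phi(\theta)=\sum_n\psi_ne^{2\pi in\theta}$, the operator $P$ is multiplication by
\begin{equation}
W(\theta)=-t\,w(\theta)\sigma_z+\Delta\,g(\theta)\sigma_y,\qquad g(\theta)=2\sum_{l\ge1}l^{-\alpha}\sin2\pi l\theta .
\end{equation}
This defines $H(x)$ as a self-adjoint operator for all $\alpha>0$. The function $g$ is smooth away from $\theta=0$. For $\alpha<1$ it satisfies $|g(\theta)|\ge c|\theta|^{\alpha-1}$ near $0$, with $c>0$~\cite{zygmund}.

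The matrix of $H(x)$ is real symmetric, and it has three further symmetries:
\begin{itemize}
\item particle-hole symmetry, $\sigma_xH(x)\sigma_x=-H(x)$;
\item the reflection $(R\psi)_n=\sigma_z\psi_{-n}$, which gives $RH(x)R=H(-x)$;
\item the exchange $(u,v)\mapsto(v,-u)$, which changes $(x,t)$ into $(x+\frac12,-t)$.
\end{itemize}

We write $\dT{y}=\dist(y,\Z)$ and assume throughout that
\begin{equation}\label{eq:dio}
\dT{l\beta}\ge\frac{c_0}{l\log^2(e+l)}\qquad(l\ge1)
\end{equation}
for some $c_0>0$. This holds for $\beta=(\sqrt5-1)/2$ and for almost every $\beta$.

We characterize localization through two quantities,
\begin{equation}
M_s(\psi)=\sum_n(1+|n|)^s|\psi_n|,\qquad
\mathcal N_{\rm loc}=\frac12\int_\T\tr\,[\Pi_{\rm pp}(x)]_{00}\,dx .
\end{equation}
Here $[\Pi_{\rm pp}(x)]_{00}$ is the $2\times2$ block at site $0$ of the projection onto the span of the eigenvectors of $H(x)$. Thus $\mathcal N_{\rm loc}\in[0,1]$ is the fraction of the density of states carried by normalizable eigenstates. The Lebesgue measure of a set $A$ is denoted by $|A|$, and $e_1,e_2$ is the standard basis of $\C^2$.

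\section{Toolbox for the analysis of the eigenstates}\label{sec:tools}

We use two classes of tools. The global ones constrain any family of eigenstates that exists for a set of phases of positive measure. The local one constructs individual eigenstates. Both rely on Aubry duality~\cite{aubry,gjls}.

\subsection{The dual chain}

Let $H(x)\psi=E\psi$ with $\psi\in\ell^2$. For almost every $\theta$, the Bloch wave $\varphi_n=e^{2\pi inx}\phi(\theta+n\beta)$ solves
\begin{equation}\label{eq:dual}
V\sigma_z(\varphi_{n+1}+\varphi_{n-1})+W(\theta+n\beta)\varphi_n=E\varphi_n .
\end{equation}
For a second eigenvector, with data $x',E',\phi',\varphi'$, define the Wronskian $\mathcal J_n=V(\varphi_{n-1}^*\sigma_z\varphi'_n-\varphi_n^*\sigma_z\varphi'_{n-1})$. Equation~\eqref{eq:dual} gives
\begin{equation}\label{eq:green}
\mathcal J_{n+1}-\mathcal J_n=(E'-E)\,\varphi_n^*\varphi_n' .
\end{equation}
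We denote $\mathcal J_0$, as a function of $\theta$, by $\mathcal J(\theta)$. It is integrable, and $\mathcal J_n=e^{2\pi in(x'-x)}\mathcal J(\theta+n\beta)$.

\begin{lemma}\label{lem:mult}
Every eigenspace of $H(x)$ has dimension at most $4$. A given $E$ is an eigenvalue for at most countably many phases.
\end{lemma}

\begin{proof}
For $f\in L^1(\T)$, the averages $L^{-1}\sum_{n=0}^{L-1}e^{2\pi in\delta}f(\theta+n\beta)$ converge in $L^1$ to $\int f$ if $\delta=0$, and to $0$ if $\delta\notin\Z+\beta\Z$. To see this, approximate $f$ by trigonometric polynomials. Now take five unit eigenvectors with energy $E$, which are either orthogonal at one phase or belong to five different orbits $x+\beta\Z$. The averaged Gram matrix of their Bloch waves tends to the identity, so the waves are linearly independent for some $\theta$. This is impossible, since Eq.~\eqref{eq:dual} has a four-dimensional solution space.
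\end{proof}

\subsection{Global tools: branches of eigenstates}

A \emph{branch} is a compact set $A\subset\T$ with $|A|>0$, together with a continuous map $x\mapsto(E(x),\psi_x)\in\mathbb R\times\ell^2$ on $A$, such that $\|\psi_x\|_2=1$ and $H(x)\psi_x=E(x)\psi_x$. We write $\phi_x$ for the Fourier transform of $\psi_x$.

The normalized triples $(x,E,\psi)$ solving the eigenvalue equation form a closed set. By the Jankov-von Neumann selection theorem~\cite{kechris} and Lusin's theorem, either almost no phase has an eigenvector, or there is a branch. The same holds for eigenvectors satisfying the Borel condition $M_s(\psi)<\infty$.

We first show that a branch cannot concentrate in momentum space.

\begin{lemma}\label{lem:bessel}
For every branch there is a constant $B$ such that $\int_A\int_I|\phi_x(\theta)|^2\,d\theta\,dx\le B|I|$ for all intervals $I$.
\end{lemma}

\begin{proof}
By compactness, there is $n_0$ such that every $\psi_x$ has at least half of its weight on $[-n_0,n_0]$. Fix $x\in\T$. For each $m$ with $x+m\beta\in A$, the vector $\chi_m=\psi_{x+m\beta}(\cdot-m)$ is an eigenvector of $H(x)$. If $\chi_m$ lies in the range of an eigenprojection $\Pi$, the trace of $\Pi$ over the sites $[m-n_0,m+n_0]$ is at least $1/2$. Since $\tr\Pi\le4$, each eigenspace contains at most $B_0=8(2n_0+1)$ of the $\chi_m$. Hence $\sum_m|\langle f,\chi_m\rangle|^2\le B_0\|f\|_2^2$ for all $f$. Integrating over $x$ gives
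\[
\int_A\sum_m|\langle f,\psi_x(\cdot-m)\rangle|^2dx\le B_0\|f\|_2^2 .
\]
Now choose $f$ with Fourier transform $1_Ie_1$ or $1_Ie_2$, and apply Parseval's identity.
\end{proof}

Next, a small Wronskian near $\theta=0$ forces the energy to be very flat.

\begin{lemma}\label{lem:flat}
Suppose that, for some $\nu>0$, the Wronskians of a branch satisfy $\int_0^\ell|\mathcal J|\,d\theta\le C\ell^{1+\nu}$ for all $x,x'\in A$ and all small $\ell=2^{-j}$. Then $|E(x)-E(x')|\le C'|x-x'|^{\varrho}$ on $A$ for some $\varrho>1$.
\end{lemma}

\begin{proof}
It suffices to consider small $\delta=x'-x\ne0$. Fix $\epsilon>0$ with $\varrho=(1-\epsilon)(1+\nu)>1$, and choose a dyadic $\ell$ with $|\delta|^{1-\epsilon}\le\ell<2|\delta|^{1-\epsilon}$. Let $n(\theta)$ be the least $n\ge0$ with $\theta-n\beta\in(0,\ell)$.

By Eq.~\eqref{eq:dio}, $\beta$ has a continued-fraction denominator $q$ with $2/\ell<q\le C\ell^{-1}\log^2(1/\ell)$. Any $q$ consecutive points of an orbit meet $(0,\ell)$, so $n(\theta)<q$. Therefore $\zeta(\theta)=e^{2\pi i\delta n(\theta)}$ tends to $1$ uniformly as $\delta\to0$. By continuity of the branch, $|\int\zeta\,\phi_x^*\phi_{x'}|\ge1/2$ for small $\delta$.

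We multiply Eq.~\eqref{eq:green} at $n=0$ by $\zeta$ and integrate:
\[
\big(E(x')-E(x)\big)\int_\T\zeta\,\phi_x^*\phi_{x'}\,d\theta=\int_\T\big[e^{2\pi i\delta}\zeta(\theta-\beta)-\zeta(\theta)\big]\mathcal J(\theta)\,d\theta .
\]
The bracket vanishes outside $(0,\ell)$. Hence $|E(x')-E(x)|\le4C\ell^{1+\nu}$, which proves the claim.
\end{proof}

On an interval, such a function would be constant. On a Cantor set it need not be, since it can vary across the gaps. The finite range of the dual chain excludes this possibility, as we prove in Appendix~\ref{app:rigid}.

\begin{proposition}\label{prop:rigid}
No branch satisfies $|E(x)-E(x')|\le C|x-x'|^\varrho$ on $A$ with $\varrho>1$.
\end{proposition}

\subsection{Local tools: eigenstates with prescribed phases}

Let $\alpha>1$ and $\Omega(l)=(1+|l|)\log^4(e+|l|)$. By Eq.~\eqref{eq:dio}, every sufficiently small $\gamma>0$ satisfies
\begin{equation}\label{eq:gamma}
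\dT{l\beta}\ge\gamma/\Omega(l)\quad(l\neq0),\qquad \dT{l\beta+\tfrac12}\ge2\gamma/\Omega(l)\quad(l\in\Z).
\end{equation}
We define the nonresonant sets
\begin{align*}
\mathcal D&=\{y\in\T:\ \dT{y+l\beta}\ge\gamma/\Omega(l)\text{ for all }l\in\Z\},\\
\mathcal G&=\{(x_1,x_2):\ 2x_1,\ 2x_2,\ x_1+x_2+\tfrac12,\ x_1-x_2+\tfrac12\in\mathcal D\}.
\end{align*}
The set $\mathcal D$ is closed and symmetric, it contains $\frac12$, and its complement has measure $O(\gamma)$.

For $y\in\mathcal D$, the points $y+l\beta$ with $|l|\le L$ are at distance at least $\gamma/\Omega(2L)$ from each other and from $0$. Ordering them by their distance from $0$, as in R\"ussmann's estimate~\cite{russmann}, gives for $L\ge1$
\begin{equation}\label{eq:sums}
\sum_{|l|\le L}\dT{y+l\beta}^{-1}\le C\,\Omega(L)\log(2L),\qquad\sum_{|l|\le L}\dT{y+l\beta}^{-2}\le C\,\Omega(L)^2 .
\end{equation}
The same bounds hold for $y=0$ if $l=0$ is omitted. From here on, constants may depend on $\alpha,\beta,t,\Delta$ and $\gamma$.

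We set $z=1/V$ and allow $z$ to be complex. Following the counterterm method of Moser~\cite{moser}, we prescribe the phases of a particle and of a hole, and let the two BdG components have different energies $a=\diag(a_1,a_2)$. Let
\[
\mathcal L(y)=w(y+n\beta)\sigma_z+zP-a .
\]

\begin{proposition}\label{prop:kam}
There are $z_0,C>0$ with the following property. For $(x_1,x_2)\in\mathcal G$ and $|z|<z_0$, there exist $a$ and $\psi^{\rm p},\psi^{\rm h}\in\ell^1$, holomorphic in $z$, such that
\[
\mathcal L(x_1)\psi^{\rm p}=0,\qquad \mathcal L(x_2+\tfrac12)\psi^{\rm h}=0 .
\]
Moreover:
\begin{enumerate}
\item[(i)] $\|\psi^{\rm p}-\delta_0e_1\|_1+\|\psi^{\rm h}-\delta_0e_2\|_1\le C|z|$ and $|a_i-w(x_i)|\le C|z|^2$;
\item[(ii)] $M_s(\psi^{\rm p})<\infty$ for all $s<\alpha-1$;
\item[(iii)] $a$ is real for real $z$;
\item[(iv)] $a$ is Lipschitz on $\mathcal G$, with constant at most $C$ for all $|z|<z_0$.
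\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:kam}. The vector $\psi^{\rm p}$ is an eigenstate of $H(x_1)$ when $a_1=a_2$. The task in Section~\ref{sec:yes} is to solve this equation without leaving $\mathcal G$.

\section{Results}\label{sec:results}

\subsection{Absence of localization and bounds on the tails}

We begin with the statements that hold at every potential strength.

\begin{theorem}\label{th:no}
Let $V>0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $\alpha<1$, then $H(x)$ has no eigenvalues for almost every $x$. In particular, $\mathcal N_{\rm loc}=0$.
\item[(b)] If $\alpha\ge1$, then for almost every $x$ each eigenvector of $H(x)$ has $M_s(\psi)=\infty$ for all $s>0$ with $s\ge\alpha-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we assume that there is a branch violating the claim, and we verify the hypothesis of Lemma~\ref{lem:flat}. This contradicts Proposition~\ref{prop:rigid}. We use the bound
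\begin{equation}\label{eq:Jbound}
|\mathcal J(\theta)|\le V\big(|\phi_x(\theta-\beta)||\phi_{x'}(\theta)|+|\phi_x(\theta)||\phi_{x'}(\theta-\beta)|\big).
\end{equation}

(a) The Pauli matrices anticommute, so $W^2\ge\Delta^2g^2$. Since $E$ is bounded on $A$, Eq.~\eqref{eq:dual} gives, for small $\ell$ and almost every $\theta\in(0,\ell)$,
\[
|\phi_x(\theta)|\le C\ell^{1-\alpha}\big(|\phi_x(\theta+\beta)|+|\phi_x(\theta-\beta)|\big).
\]
Let $m_j(x)=\sum_\pm\int_0^{2^{-j}}|\phi_x(\theta\pm\beta)|^2d\theta$. By Lemma~\ref{lem:bessel}, the series $\sum_{j\ge1}2^jj^{-2}m_j(x)$ is integrable on $A$. After passing to a compact subset of positive measure, we have $m_j(x)\le Cj^22^{-j}$ uniformly. Equation~\eqref{eq:Jbound} and the Cauchy-Schwarz inequality then give $\int_0^\ell|\mathcal J|\le C\ell^{2-\alpha}\log^2(1/\ell)$. So Lemma~\ref{lem:flat} applies with any $0<\nu<1-\alpha$.

(b) Since $M_s$ increases with $s$, it suffices to treat one $s$ at a time. After shrinking $A$, we may assume $M_s(\psi_x)\le C$. Let $\mathcal A_s$ be the algebra of functions whose Fourier coefficients have finite $M_s$. Equation~\eqref{eq:dual} shows that both components of $g\phi_x$ belong to $\mathcal A_s$.

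We claim that $\phi_x(0)=0$. Otherwise some component $f$ has $f(0)\ne0$. Choose a smooth $\chi\ge0$ that vanishes near $0$ and is positive on the zeros of $f$. By Wiener's lemma for polynomial weights~\cite{katznelson}, $h=\bar f/(|f|^2+\chi)$ belongs to $\mathcal A_s$. Then $gfh\in\mathcal A_s$ coincides with $g$ near $0$. As $g$ is smooth elsewhere, it follows that $g\in\mathcal A_s$. This is false, because $\sum_ll^{s-\alpha}=\infty$.

The functions $\phi_x$ are uniformly bounded and uniformly H\"older with exponent $\nu=\min(s,1)$. Hence $|\phi_x(\theta)|\le C|\theta|^\nu$, and Eq.~\eqref{eq:Jbound} gives $\int_0^\ell|\mathcal J|\le C\ell^{1+\nu}$.
\end{proof}

Part (a) uses the hopping only through $W^2\ge\Delta^2g^2$. It therefore holds as well for the power-law hopping $t/l^\xi$ of Ref.~\cite{frax}, with any $\xi>0$.

\subsection{Localization for $\alpha>1$}\label{sec:yes}

The detuning of particles and holes turns out to be controlled by the number
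\begin{equation}\label{eq:C}
\mathcal C(\alpha,\beta)=\sum_{n\ge1}\frac{\tan\pi(n+1)\beta-\tan\pi n\beta}{n^\alpha(n+1)^\alpha}.
\end{equation}
Appendix~\ref{app:C} shows that $\mathcal C>0$ for all $\alpha>1$ at $\beta=(\sqrt5-1)/2$. For any other $\beta$ satisfying Eq.~\eqref{eq:dio}, it vanishes for at most finitely many $\alpha>1$.

\begin{theorem}\label{th:yes}
Let $\alpha>1$ and $\beta=(\sqrt5-1)/2$, or more generally let $\alpha>1$ and $\mathcal C(\alpha,\beta)\ne0$. For every $\eta>0$ there are $V_0$ and $C$ such that, for all $V\ge V_0$, there is a closed set $X\subset\T$ with $|X|\ge1-\eta$ and the following property. For each $x\in X$, the operator $H(x)$ has an eigenvector with
\[
\|\psi-\delta_0e_1\|_1\le C/V,\qquad M_s(\psi)<\infty\ \text{ for all }s<\alpha-1 .
\]
Consequently, $\mathcal N_{\rm loc}\to1$ as $V\to\infty$.
\end{theorem}

By translation and particle-hole symmetry, $H(x)$ then has a pair of localized states at every site $m$ with $x+m\beta\in X$. For almost every $x$, these sites have density $|X|$. The inverse participation ratio of these states is $1-O(1/V)$, and Theorem~\ref{th:no}(b) shows that the exponent $\alpha-1$ is exact.

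To prove the theorem, we write $x_1=x$ and $x_2=x+d$, and solve $a_1=a_2$ for the detuning $d$. At $z=0$ the solution is $d=0$ for all $x$. At small $z$, we need $d(x)+\frac12\in\mathcal D$ for most $x$. The complement of $\mathcal D$ is dense, so smallness of $d$ is not enough: we must show that $d$ varies with $x$.

\subsubsection{Expansion to third order}

Let $(x_1,x_2)\in\mathcal G$, and put
\[
p_\pm(y)=w(y)-w(y\pm\beta),\qquad h_n=w(x_2)+w(x_1+n\beta).
\]
We abbreviate $p_\pm=p_\pm(x_1)$. None of these numbers vanishes on $\mathcal G$. Normalize $\psi^{\rm p}=(u,v)$ by $u_0=1$, and expand it in $\ell^1$ as $u=\delta_0+zu'+z^2u''+\dots$ and $v=zv'+z^2v''+\dots$. Since $a_i-w(x_i)=O(z^2)$, comparing coefficients in $\mathcal L(x_1)\psi^{\rm p}=0$ gives
\[
u'_{\pm1}=-\frac t{p_\pm},\qquad v'_n=\frac{\Delta k_n}{h_n},\qquad
u''_{\pm1}=-\frac{\Delta(Kv')_{\pm1}}{p_\pm},\qquad v''_n=\frac{(tTv'+\Delta Ku')_n}{h_n},
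\]
and the other entries of $u'$ vanish. The particle equation at site $0$ reads $a_1-w(x_1)=-z[t(u_1+u_{-1})+\Delta(Kv)_0]$. Therefore
\begin{align}
a_1&=w(x_1)+z^2\Sigma_2(x_1,x_2)+z^3\Sigma_3(x_1,x_2)+O(z^4),\\
\Sigma_2&=t^2\Big(\frac1{p_+}+\frac1{p_-}\Big)+\Delta^2\sum_n\frac{k_n^2}{h_n},\nonumber\\
\Sigma_3&=-2t\Delta^2\sum_nk_nk_{n+1}B_n,\qquad B_n=\frac1{p_+h_{n+1}}+\frac1{p_-h_n}-\frac1{h_nh_{n+1}}.\nonumber
\end{align}
By the exchange symmetry, the same calculation for $\psi^{\rm h}$ gives $a_2$, with $x_1\leftrightarrow x_2$ and $t\to-t$. Thus
\begin{equation}\label{eq:Phi}
a_1-a_2=w(x)-w(x+d)+z^2\Phi_2(x,d)+z^3\Phi_3(x,d)+z^4r(x,d;z),
\end{equation}
where $\Phi_2=\Sigma_2(x_1,x_2)-\Sigma_2(x_2,x_1)$ and $\Phi_3=\Sigma_3(x_1,x_2)+\Sigma_3(x_2,x_1)$.

We apply Cauchy's estimates in $z$ to $a$ and to its difference quotients on $\mathcal G$. By Proposition~\ref{prop:kam}, the remainder $r$ is then bounded and Lipschitz on $\mathcal G$, uniformly for $|z|\le z_0/2$. It is real for real $z$.

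\subsubsection{Cancellation of the small denominators}

Each $\Sigma_j$ has a dense set of poles in $x$. We now show that they cancel in $\Phi_j$ at $d=0$. Let
\[
X_n=\tan\pi(2x+d+n\beta),\qquad Y_n=\tan\pi(n\beta-d),\qquad \varsigma=4\sin2\pi x_2 .
\]
We have $h_n=4\cos\pi(2x+d+n\beta)\cos\pi(n\beta-d)$ and $p_\pm(y)=\pm4\sin\pi\beta\,\sin(2\pi y\pm\pi\beta)$. Together with the identity $\tan\vartheta\tan\vartheta'=(\tan\vartheta-\tan\vartheta')\cot(\vartheta-\vartheta')-1$, these give
\begin{equation}\label{eq:pf}
\frac{\varsigma}{h_n}=X_n-Y_n,\qquad
\frac{\varsigma}{h_nh_{n+1}}=\frac{X_n-Y_{n+1}}{p_-(x_2)}+\frac{X_{n+1}-Y_n}{p_+(x_2)} .
\end{equation}
Consequently,
\begin{align}\label{eq:B}
\varsigma B_n={}&\Big[\frac1{p_-(x_1)}-\frac1{p_-(x_2)}\Big]X_n+\Big[\frac1{p_+(x_1)}-\frac1{p_+(x_2)}\Big]X_{n+1}\nonumber\\
&+\Big[\frac1{p_+(x_2)}-\frac1{p_-(x_1)}\Big]Y_n+\Big[\frac1{p_-(x_2)}-\frac1{p_+(x_1)}\Big]Y_{n+1}.
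\end{align}
The coefficients of $X_n$ and $X_{n+1}$ vanish at $d=0$. The same is true in $\Phi_2$, where $X_n$ is multiplied by $1/\sin2\pi x_2-1/\sin2\pi x_1$. At $d=0$, Eq.~\eqref{eq:B} reduces to
\[
B_n=-\frac{\cot\pi\beta\;[\tan\pi(n+1)\beta-\tan\pi n\beta]}{8\sin(2\pi x-\pi\beta)\sin(2\pi x+\pi\beta)} .
\]
The terms $n$ and $-n-1$ contribute equally to $\Sigma_3$, and we obtain
\begin{equation}\label{eq:twist}
\Phi_2(x,0)=0,\qquad \Phi_3(x,0)=\frac{t\Delta^2\,\mathcal C\cot\pi\beta}{\sin(2\pi x-\pi\beta)\sin(2\pi x+\pi\beta)} .
\end{equation}

We also need to control $d\ne0$. The sums over $n$ produce finitely many series of the form
\[
G(y)=\sum_n\kappa_n\tan\pi(y+n\beta),\qquad|\kappa_n|\le C(1+|n|)^{-2\alpha}.
\]
Each of them is bounded and Lipschitz on $\mathcal D+\frac12$. Indeed, $|\tan\vartheta-\tan\vartheta'|\le|\vartheta-\vartheta'|/|\cos\vartheta\cos\vartheta'|$. By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:sums}, the block $L\le|n|<2L$ contributes at most $CL^{-2\alpha}\Omega(L)^2$ to the Lipschitz constant. This is summable over dyadic $L$ because $\alpha>1$.

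Using McShane's theorem~\cite{mcshane}, we extend each $G$, and also $r$ at fixed real $z$, to a globally defined real function with the same bound and Lipschitz constant. The extension leaves $G(0)$ unchanged, since $0\in\mathcal D+\frac12$.

Now let $d$ be small, and keep $x$ away from the zeros of $\sin2\pi x$ and $\sin(2\pi x\pm\pi\beta)$. By Eqs.~\eqref{eq:pf} and~\eqref{eq:B}, each $\Phi_j$ is a finite sum of terms
\[
b(x,d),\qquad b(x,d)\,G(\pm d),\qquad d\,b(x,d)\,G(2x+d),
\]
with smooth coefficients $b$. We use this representation to define $\Phi_j$ outside $\mathcal G$, and Eq.~\eqref{eq:twist} remains valid. It follows that $\Phi_j(x,d)-\Phi_j(x,0)$ has size $O(|d|)$, Lipschitz constant $O(1)$ in $d$, and Lipschitz constant $O(|d|)$ in $x$.

\subsubsection{Proof of Theorem~\ref{th:yes}}

Define
\begin{equation}
f(x)=-\frac{t\Delta^2\,\mathcal C\cot\pi\beta}{4\pi\sin2\pi x\,\sin(2\pi x-\pi\beta)\sin(2\pi x+\pi\beta)} .
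\end{equation}
Since $\mathcal C\ne0$, this function is not constant, and it has finitely many poles and critical points. We choose finitely many disjoint closed intervals that avoid these points and have total length at least $1-\eta/3$. We choose $\gamma$ after these intervals, and $z>0$ last.

\emph{Solving for the detuning.} We have $w(x)-w(x+d)=4\pi d\sin2\pi x+d^2b(x,d)$ with $b$ smooth. The extended right-hand side of Eq.~\eqref{eq:Phi} therefore vanishes exactly when
\[
d=z^3f(x)+\mathcal R(x,d).
\]
For $|d|\le(1+\max|f|)z^3$, the bounds above show that $\mathcal R$ has size $O(z^4)$, Lipschitz constant $O(z^2)$ in $d$, and Lipschitz constant $O(z^4)$ in $x$. The contraction principle gives a solution $d(x)=O(z^3)$ with
\[
\big|d(x)-d(x')-z^3\big(f(x)-f(x')\big)\big|\le Cz^4|x-x'| .
\]
For small $z$ it follows that, on each interval,
\begin{equation}\label{eq:bilip}
C^{-1}z^3|x-x'|\le|d(x)-d(x')|\le Cz^3|x-x'| .
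\end{equation}

Let $X$ be the set of points in our intervals with $(x,x+d(x))\in\mathcal G$. On $X$ the extended functions agree with the original ones, so $a_1=a_2$. Hence $\psi^{\rm p}$ is an eigenvector of $H(x)$ with the stated properties. It remains to estimate $|X|$.

\emph{The three ordinary conditions.} The maps $2x$, $2x+2d(x)$ and $2x+d(x)+\frac12$ have difference quotients between $1$ and $3$. Requiring their values to lie in $\mathcal D$ removes a set of measure at most $C_1\gamma$, where $C_1$ depends only on the number of intervals. We fix $\gamma$ so that $C_1\gamma\le\eta/3$.

\emph{The particle-hole condition.} Suppose that $\dT{d(x)+\frac12+l\beta}<\gamma/\Omega(l)$. By Eq.~\eqref{eq:gamma}, this requires
\[
\dT{l\beta+\tfrac12}\le2|d(x)|\le C_2z^3 .
\]
Let $Q$ be the least positive integer with $\dT{Q\beta}\le2C_2z^3$. Any two such values of $l$ differ by at least $Q$. Each has $|l|\ge Q/2$, because $l\neq0$ and $\dT{2l\beta}\le2C_2z^3$. Moreover, Eq.~\eqref{eq:dio} gives $z^{-3}\le CQ\log^2(e+Q)$, so $Q\to\infty$ as $z\to0$.

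By Eq.~\eqref{eq:bilip}, each such $l$ removes a set of measure at most $Cz^{-3}/\Omega(l)$. The total is at most
\[
Cz^{-3}\sum_{j\ge1}\frac1{\Omega(jQ/2)}\le\frac{Cz^{-3}}{Q\log^3Q}\le\frac C{\log Q},
\]
which is below $\eta/3$ for small $z$. Thus $|X|\ge1-\eta$.

Finally, particle-hole symmetry makes the two diagonal entries of $[\Pi_{\rm pp}(x)]_{00}$ equal. On $X$ they are at least $|u_0|^2/\|\psi\|_2^2\ge1-C/V$. Hence $\liminf_{V\to\infty}\mathcal N_{\rm loc}\ge1-\eta$ for every $\eta>0$. \qed

\section{Conclusions and outlook}

We proved that $\alpha=1$ is the localization threshold of the long-range Kitaev chain with a golden-mean AAH modulation. Below it, the spectrum is purely continuous for almost every phase and every potential strength. Above it, a strong potential localizes a fraction of the states that tends to one. These states have finite moments exactly below the order $\alpha-1$. Their construction rests on the detuning $d\simeq f(x)/V^3$ between particles and holes. This detuning is proportional to $t\Delta^2$, so it needs both the hopping and pairing beyond nearest neighbors.

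Several questions remain open. We have not separated the continuous spectrum into ergodic and multifractal parts, so the band hybridization reported in Ref.~\cite{frax} remains a numerical observation. Unlike the scalar results of Refs.~\cite{shiwen,cai,cao}, Theorem~\ref{th:yes} does not assert that all states are localized at a finite $V$. At $\alpha=1$, we exclude eigenstates with a finite moment of any positive order, but not all square-summable ones. It would also be interesting to compute the detuning for power-law hopping, where further third-order terms appear.

\appendix

\section{Rigidity of the branches}\label{app:rigid}

We prove Proposition~\ref{prop:rigid}. The idea is that Eq.~\eqref{eq:green} bounds the rank of a matrix of energy differences. As in Loewner's approach to rational interpolation, this forces $E$ to resemble a meromorphic function at small scales. Such a function has few critical points, so it cannot be flat almost everywhere.

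For an interval $I$ with $|A\cap I|\ge|I|/2$, let $\omega(I)$ be the least length of a closed interval $Y$ such that
\[
|\{x\in A\cap I:\ E(x)\in Y\}|\ge|I|/2 .
\]
The level sets of $E$ are null by Lemma~\ref{lem:mult}, so $\omega(I)>0$.

\subsection{Limits at small scales}

Let $\Gamma(y)=\int_0^1e^{2\pi i\tau y}d\tau$. Consider the entire functions
\[
f_1(y)=\sum_{i=1}^9c_i\varepsilon_i\Gamma(y-y_i),\qquad f_2(y)=\sum_{i=1}^9c_i\Gamma(y-y_i),
\]
where $c$ is a unit vector in $\C^9$, $\varepsilon_i,y_i\in[0,1]$, and the $y_i$ are at least $1/40$ apart. Distinct exponentials are linearly independent, so $f_2\not\equiv0$.

Let $\mathcal F$ be the set of parameters for which $\varepsilon=f_1/f_2$ is real on $[0,1]$ and satisfies $|\{y\in[0,1]:\varepsilon(y)\in Y\}|\le1/2$ for every open interval $Y$ of length $1/2$. Both conditions are preserved by convergence in measure. Hence $\mathcal F$ is compact, and none of its functions $\varepsilon$ is constant.

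Take intervals $I_k$ with $|I_k|\to0$ and $|A\cap I_k|/|I_k|\to1$. Parametrize $I_k$ affinely by $y\in[0,1]$. On $A\cap I_k$, define $\varepsilon^{(k)}=(E-E_k)/\omega(I_k)$, where $E_k$ is the left endpoint of an optimal interval $Y$. We claim that a subsequence converges in measure to a function from $\mathcal F$.

We may assume that $I_k$ shrinks to a point $x_*\in A$. Put $L=\lfloor1/|I_k|\rfloor$ and
\[
\Gamma_k(x,x';\theta)=\frac1L\sum_{n=0}^{L-1}e^{2\pi in(x'-x)}(\phi_x^*\phi_{x'})(\theta+n\beta).
\]
Uniformly in $x,x'\in A\cap I_k$, the product $\phi_x^*\phi_{x'}$ tends to $|\phi_{x_*}|^2$ in $L^1$. Approximate this limit by a trigonometric polynomial of mean $1$. The constant term gives a Riemann sum for $\Gamma(y'-y)$, and the other terms give geometric sums of size $O(1/L)$. Therefore $\Gamma_k-\Gamma(y'-y)\to0$ in $L^1(d\theta)$, uniformly in $x,x'$.

The set where $\varepsilon^{(k)}\in[0,1]$ has measure at least $1/2$. It therefore contains nine points $y_i$ that are $1/40$ apart, with corresponding phases $x_i$. By Fubini's theorem we can choose $\theta_k$ such that
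\[
\int_{A\cap I_k}|\Gamma_k(x_i,x;\theta_k)-\Gamma(y-y_i)|\,dy\to0\qquad(i=1,\dots,9),
\]
and such that Eq.~\eqref{eq:dual} holds at $\theta_k$ for the nine $x_i$ and for almost every $x$.

The values of a Bloch wave at $n=-1,0,L-1,L$ form a vector in $\C^8$. Hence there is a unit vector $c\in\C^9$ for which the combination $\sum_i\bar c_i\varphi^{(i)}$ of our nine Bloch waves vanishes at these four sites. We sum Eq.~\eqref{eq:green} over $0\le n<L$ and take the corresponding combination. The boundary terms cancel, leaving
\[
\sum_ic_i\big[\varepsilon^{(k)}(y)-\varepsilon^{(k)}(y_i)\big]\,\Gamma_k(x_i,x;\theta_k)=0
\]
for almost every $x\in A\cap I_k$.

Pass to a subsequence along which $c$, $y_i$ and $\varepsilon_i=\varepsilon^{(k)}(y_i)$ converge. Since $f_2$ has finitely many zeros in $[0,1]$, we obtain $\varepsilon^{(k)}\to f_1/f_2$ in measure. By minimality of $\omega(I_k)$, the function $\varepsilon^{(k)}$ lies in any interval of length $1/2$ on a set of measure less than $1/2$. So the limit belongs to $\mathcal F$, which proves the claim.

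\subsection{From one scale to the next}

As the parameters range over $\mathcal F$, the functions $f_2$ and $f_1'f_2-f_1f_2'$ form compact families of entire functions that are not identically zero. By Hurwitz's theorem, their numbers of zeros in the disc $|y|\le2$ are uniformly bounded. After these zeros are divided out, the functions are uniformly bounded below on $[0,1]$.

Project the zeros to their nearest points in $[0,1]$. This gives constants $p$ and $c_1>0$ with the following property. For each $\varepsilon$ from $\mathcal F$ there is a nonempty set $Z\subset[0,1]$ of at most $p$ points, outside which $\varepsilon$ is smooth and
\[
|\varepsilon'(y)|\ge c_1\dist(y,Z)^p .
\]

Divide $[0,1]$ into $M$ equal intervals $I'$, and put $\delta(I')=\max\{\dist(I',Z),1/M\}$. The points within $1/(8pM)$ of $Z$ have measure at most $1/(4M)$. On the rest of $I'$ we have $|\varepsilon'|\ge c_1(\delta/8p)^p$. Also, $\varepsilon$ is monotone on each of the at most $p+1$ components of $[0,1]\setminus Z$. Hence there is $c_2>0$, independent of $M$ and $\varepsilon$, such that
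\[
|\{y\in I':\varepsilon(y)\in Y\}|\le\frac1{3M}\qquad\text{whenever }|Y|\le\frac{2c_2\,\delta(I')^p}{M} .
\]
If $\varepsilon^{(k)}\to\varepsilon$ in measure, the corresponding subintervals $I_k'\subset I_k$ therefore satisfy
\[
\omega(I_k')\ge c_2\,\delta(I')^p\,\omega(I_k)/M
\]
for large $k$. Moreover, the average of $\log\delta(I')$ over the $M$ intervals is at least $\int_0^1\log[\dist(y,Z)/2]\,dy$, which is bounded below in terms of $p$ alone.

Combining these bounds with the preceding subsection, and arguing by contradiction, we obtain a constant $C_0$ \emph{independent of $M$} with the following property. For each $M$ there is $0<\eta_M<1/(2M)$ such that every interval with $|I|<\eta_M$ and $|A\cap I|>(1-\eta_M)|I|$ satisfies
\begin{equation}\label{eq:step}
\frac1M\sum_{I'\subset I}\lambda(I')\ge-C_0,\qquad\lambda(I')=\min\Big\{0,\ \log\frac{M\omega(I')}{\omega(I)}\Big\}.
\end{equation}
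The sum runs over the $M$ equal subintervals of $I$. We call such intervals $I$ regular.

\subsection{Iteration}

Suppose that $E$ is H\"older with exponent $\varrho>1$ on $A$, and fix $M$ with $(\varrho-1)\log M>C_0$. Let $I_k(x)$ be the $M$-adic interval of length $M^{-k}$ containing $x$. Define $\lambda_k(x)=\lambda(I_{k+1}(x))$ if $I_k(x)$ is regular, and $\lambda_k(x)=0$ otherwise.

By Eq.~\eqref{eq:step}, we have $-MC_0\le\lambda_k\le0$, and the conditional mean of $\lambda_k$ given $I_k(x)$ is at least $-C_0$. The strong law for bounded martingale differences gives $\liminf_k k^{-1}\sum_{j<k}\lambda_j\ge-C_0$ almost everywhere.

Almost every $x\in A$ is a density point, so $I_k(x)$ is regular for all large $k$. For almost every $x\in A$ we conclude that
\[
\omega(I_k(x))\ge M^{-k}e^{-C_0k-o(k)} .
\]
The H\"older condition instead gives $\omega(I_k(x))\le CM^{-\varrho k}$. This contradicts the choice of $M$. \qed

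\section{Construction of the eigenstates}\label{app:kam}

We prove Proposition~\ref{prop:kam} by reducing the dual transfer matrix to a constant, in the tradition of Dinaburg and Sinai~\cite{dinaburg}. The use of reducibility to produce localized states is well established; see Ref.~\cite{cai} and the references there. To reach every $\alpha>1$, we measure the perturbation by its largest weighted Fourier coefficient and double the cutoff at each step. Geometrically growing scales also underlie the different scheme of Ref.~\cite{cao}.

\subsection{The transfer matrix}

We temporarily introduce a second counterterm $b=\diag(b_1,b_2)$ and solve
\begin{equation}\label{eq:aux}
\mathcal L(y)\psi=b\,e^{-2\pi i(y+n\beta)}\psi
\end{equation}
at the four phases $(y_1,y_2,y_3,y_4)=(x_1,-x_1,x_2+\frac12,-x_2-\frac12)$. In terms of $\Psi(\theta)=(\phi(\theta),e^{-2\pi iy}\phi(\theta-\beta))$, this equation is equivalent to
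\[
\mathcal M(\theta)\Psi(\theta)=e^{2\pi iy}\Psi(\theta+\beta),\qquad
\mathcal M(\theta)=\begin{pmatrix}\sigma_z(a-zW(\theta))&\sigma_zb-1\\1&0\end{pmatrix}.
\]

Let $a^0=\diag(w(x_1),w(x_2))$. At $z=0$, $a=a^0$ and $b=0$, the eigenvalues of $\mathcal M$ are $\Lambda_j=e^{2\pi iy_j}$. The eigenvectors are $(e_i,\Lambda_j^{-1}e_i)$, with $i=1$ for $j=1,2$ and $i=2$ for $j=3,4$. Their matrix $S$ has a uniformly bounded inverse, because $\dT{2x_i}\ge\gamma$. We can thus write
\[
S^{-1}\mathcal MS=\Lambda+N(\mu)+F(\theta),\qquad\mu=(a-a^0,b)\in\C^4 .
\]
Here $\Lambda=\diag(\Lambda_j)$, the matrix $N$ is linear in $\mu$, $\hat F(0)=0$, and $|\hat F(l)|\le C|z||l|^{-\alpha}$.

The diagonal entries of $N(\mu)$ are the first-order shifts of the eigenvalues,
\[
N_{jj}=\pm\frac{\Lambda_j(a_i-a_i^0)+b_i}{\Lambda_j-\Lambda_j^{-1}},
\]
with the upper sign for $i=1$. So $\mu\mapsto\diag N(\mu)$ has a uniformly bounded inverse. Finally, the definition of $\mathcal G$ says that $y_i-y_j\in\mathcal D$ for all $i\ne j$.

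\subsection{The iteration}

Let $L_m=2^m$. For matrix-valued functions we use the norms
\[
\|F\|_m=\sup_l\,\max(L_m,|l|)^\alpha|\hat F(l)|,\qquad |U|_m=\sum_l(1+|l|/L_m)^\alpha|\hat U(l)| .
\]
The norm $|\cdot|_m$ is submultiplicative and decreases with $m$. In addition,
\[
\|UF\|_m,\ \|FU\|_m\le|U|_m\|F\|_m,\qquad\|F\|_{m+1}\le2^\alpha\|F\|_m .
\]
Put $\epsilon=\|F\|_0\le C|z|$ and $\rho_m=(m+1)^5L_m^{1-\alpha}$, which is summable. We write $U^+(\theta)=U(\theta+\beta)$.

Starting from $U_0=1$, $\mu_0=0$ and $F_0=F$, we construct $U_m,\mu_m,F_m$ such that
\begin{equation}\label{eq:ind}
(U_m^+)^{-1}\big(\Lambda+N(\mu_m)+F\big)U_m=\Lambda+F_m,\qquad\diag\hat F_m(0)=0,
\end{equation}
with $\|F_m\|_m\le2\epsilon$ and $|U_m-1|_m\le C\epsilon$.

Split $F_m=F^<+F^>$ into the modes $|l|\le L_{m+1}$ and the rest. We solve $Y^+\Lambda-\Lambda Y=F^<$ by
\[
\hat Y_{ij}(l)=\frac{\hat F^<_{ij}(l)}{e^{2\pi i(y_j+l\beta)}-e^{2\pi iy_i}},\qquad\hat Y_{ii}(0)=0 .
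\]
All coefficients of $F^<$ are at most $2\epsilon L_m^{-\alpha}$, so Eq.~\eqref{eq:sums} gives $|Y|_m\le C\epsilon\rho_m$. Set $U_{m+1}=U_m(1+Y)$. A direct multiplication shows that
\[
(1+Y^+)^{-1}(\Lambda+F_m)(1+Y)=\Lambda+F^>+F^{\rm q},\qquad F^{\rm q}=(1+Y^+)^{-1}(F_mY-Y^+F^>).
\]
Hence $\|F^{\rm q}\|_m\le C\epsilon^2\rho_m$, and the mean of $F^{\rm q}$ is at most $C\epsilon^2\rho_mL_m^{-\alpha}$.

Replacing $\mu_m$ by $\mu_{m+1}=\mu_m+\mu'$ adds the term $(U_{m+1}^+)^{-1}N(\mu')U_{m+1}$. As a linear function of $\mu'$, the diagonal of its mean is $O(\epsilon)$-close to the invertible map $\diag N$. We can therefore cancel the diagonal of the mean of $F^{\rm q}$ with $|\mu'|\le C\epsilon^2\rho_mL_m^{-\alpha}$. The added term then has $\|\cdot\|_{m+1}$-norm at most $C\epsilon^2\rho_m$.

The two weights coincide on the modes of $F^>$, so $\|F^>\|_{m+1}\le\|F_m\|_m$. We conclude that
\[
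\|F_{m+1}\|_{m+1}\le\|F_m\|_m+C\epsilon^2\rho_m,\qquad|U_{m+1}-1|_{m+1}\le\prod_{j\le m}(1+C\epsilon\rho_j)-1 .
\]
Since $\sum_m\rho_m<\infty$, the induction closes for small $\epsilon$.

We have $\sum_l|\hat F_m(l)|\le C\epsilon L_m^{1-\alpha}\to0$. For $0\le s<\alpha-1$, the Fourier coefficients of $U_{m+1}-U_m$ have moment $M_s$ at most $L_m^s|U_mY|_m\le C\epsilon L_m^s\rho_m$, which is summable. Thus $U_m\to U$ and $\mu_m\to\mu=O(z^2)$, uniformly in $z$. The limits are holomorphic in $z$ because each step is.

Equation~\eqref{eq:ind} becomes $\mathcal MSU=SU^+\Lambda$. The four columns of $SU$ give solutions $\psi^1,\dots,\psi^4$ of Eq.~\eqref{eq:aux}. Each is $O(z)$-close in $\ell^1$ to the corresponding $\delta_0e_i$, and has $M_s<\infty$ for all $s<\alpha-1$.

\subsection{Properties of the counterterms}

The operator $\mathcal L(y)$ equals its transpose, also for complex $z$, and $R\mathcal L(-y)R=\mathcal L(y)$. Hence $R\psi^2$ solves Eq.~\eqref{eq:aux} at $y_1$ with the opposite sign in the exponent. Pairing it bilinearly with $\psi^1$ gives
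\[
\sum_n\sin2\pi(y_1+n\beta)\,(R\psi^2)_n^{\mathsf T}\,b\,\psi^1_n=0 .
\]
This implies $|b_1|\le C|z||b|$. The pair $\psi^3,\psi^4$ gives $|b_2|\le C|z||b|$ in the same way. So $b=0$ for small $z_0$. Taking $\psi^{\rm p}=\psi^1$ and $\psi^{\rm h}=\psi^3$ proves the existence statement, together with (i) and (ii).

For real $z$, the operator $\mathcal L(y)+a$ is Hermitian. Therefore $\langle\psi^j,(\operatorname{Im}a)\psi^j\rangle=0$ for $j=1,3$. The matrix of these two linear equations is close to the identity, so $\operatorname{Im}a=0$. This proves (iii).

Finally, consider a second point of $\mathcal G$ and mark its data with a tilde. The bilinear pairing gives, for $j=1,3$,
\[
\sum_n(\tilde\psi^j_n)^{\mathsf T}\Big[\big(w(y_j+n\beta)-w(\tilde y_j+n\beta)\big)\sigma_z-(a-\tilde a)\Big]\psi^j_n=0 .
\]
Hence $|a-\tilde a|\le C(|x_1-\tilde x_1|+|x_2-\tilde x_2|)+C|z||a-\tilde a|$, which proves (iv). \qed

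\section{The constant $\mathcal C$}\label{app:C}

Write $T_n=\tan\pi n\beta$. By Eq.~\eqref{eq:sums} with $y=\frac12$, the series~\eqref{eq:C} is a Dirichlet series in $\alpha$ that converges absolutely for $\operatorname{Re}\alpha>1/2$. Its first coefficient $T_2-T_1$ is nonzero, and its first term dominates as $\alpha\to\infty$. It therefore has finitely many zeros in $[1,\infty)$.

Now let $\beta=(\sqrt5-1)/2$ and $\alpha\ge1$. Summation by parts gives
\[
2^\alpha\mathcal C=-T_1+\sum_{n\ge2}T_n\,\kappa_n(\alpha),\qquad\kappa_n(\alpha)=\int_{n(n-1)/2}^{n(n+1)/2}\alpha\,y^{-\alpha-1}dy>0 .
\]
For $n\ge3$ the integration range lies in $y>e$, where the integrand decreases with $\alpha\geq1$. Hence $\kappa_n(\alpha)\le\kappa_n(1)=4/[n(n^2-1)]$.

To three decimals, the fractional parts of $n\beta$ for $n=1,\dots,7$ are
\[
0.618,\quad0.236,\quad0.854,\quad0.472,\quad0.090,\quad0.708,\quad0.326 .
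\]
Thus $T_2,T_4,T_5,T_7>0$, while $-T_1>\cot(\pi/8)=1+\sqrt2$, $T_3>-1$ and $T_6>-\sqrt3$.

Let $p$ be the integer nearest to $m\beta$, with $m\ge1$. Then $1\le|p^2+pm-m^2|=\dT{m\beta}\,(p+m/\beta)\le3m\dT{m\beta}$. It follows that $|T_n|\le2/(\pi\dT{2n\beta})<4n$. The terms with $n\ge8$ therefore contribute at most $16\sum_{n\ge8}(n^2-1)^{-1}=15/7$ in absolute value. Altogether,
\[
2^\alpha\mathcal C>1+\sqrt2-\frac16-\frac{2\sqrt3}{105}-\frac{15}7>0 .
\]

\begin{thebibliography}{99}
\bibitem{aubry} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{jito} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{wang} J. Wang, X.-J. Liu, G. Xianlong, and H. Hu, Phys. Rev. B \textbf{93}, 104504 (2016).
\bibitem{monthus} C. Monthus, Multifractality in the generalized Aubry-Andr\'e quasiperiodic localization model with power-law hoppings or power-law Fourier coefficients, arXiv:1706.04099.
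\bibitem{deng} X. Deng, S. Ray, S. Sinha, G. V. Shlyapnikov, and L. Santos, Phys. Rev. Lett. \textbf{123}, 025301 (2019).
\bibitem{frax} J. Fraxanet, U. Bhattacharya, T. Grass, M. Lewenstein, and A. Dauphin, Localization and multifractal properties of the long-range Kitaev chain in the presence of an Aubry-Andr\'e-Harper modulation, arXiv:2201.05458.
\bibitem{pan} H. Pan and S. Das Sarma, Majorana zero modes and mobility edges in a long-range Kitaev chain with a quasiperiodic potential, arXiv:2612.21053.
\bibitem{han} R. Han and W. Schlag, Non-perturbative localization for quasi-periodic Jacobi block matrices, arXiv:2309.03423.
\bibitem{shiwen} Y. Shi and L. Wen, Green's function estimates for quasi-periodic operators on $\Z^d$ with power-law long-range hopping, arXiv:2408.01913.
\bibitem{cai} A. Cai, H. Lv, Y. Shan, and X. Wang, Arithmetic $k$-polynomial dynamical localization for $k$ power-law quasi-periodic long-range operators on $\ell^2(\Z^d)$, arXiv:2609.26012.
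\bibitem{cao} H. Cao, Y. Shi, and P. Wang, Localization for Lipschitz monotone quasi-periodic operators with power-law hopping, arXiv:2611.17799.
\bibitem{xu} Z. Xu, X. Xia, and S. Chen, Non-Hermitian Aubry-Andr\'e model with power-law hopping, arXiv:2109.02072.
\bibitem{simon} B. Simon and T. Spencer, Commun. Math. Phys. \textbf{125}, 113 (1989).
\bibitem{zygmund} A. Zygmund, \emph{Trigonometric Series}, Vol. I (Cambridge University Press, 1959).
\bibitem{gjls} A. Y. Gordon, S. Jitomirskaya, Y. Last, and B. Simon, Acta Math. \textbf{178}, 169 (1997).
\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory} (Springer, 1995), Theorem 18.1.
\bibitem{russmann} H. R\"ussmann, in \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics \textbf{38} (Springer, 1975), p. 598.
\bibitem{moser} J. Moser, Math. Ann. \textbf{169}, 136 (1967).
\bibitem{katznelson} Y. Katznelson, \emph{An Introduction to Harmonic Analysis}, 3rd ed. (Cambridge University Press, 2004), Chap. VIII.
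\bibitem{mcshane} E. J. McShane, Bull. Amer. Math. Soc. \textbf{40}, 837 (1934).
\bibitem{dinaburg} E. I. Dinaburg and Ya. G. Sinai, Funct. Anal. Appl. \textbf{9}, 279 (1975).
\end{thebibliography}

\end{document}
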